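# An unconditionally entropy-stable, linearly implicit scheme for the barotropic Euler equations, with Mach-uniform error estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a conservative collocated finite volume scheme for the barotropic Euler equations whose only implicit part is one scalar, linear, constant-coefficient Helmholtz equation. Its parameters are given by explicit formulas. It keeps the density positive and satisfies an exact cell entropy inequality for every mesh, time step $\tau$, Mach number $\varepsilon$ and positive datum. For smooth well-prepared flows on Cartesian grids, the error in the energy norm is $O(h+\tau+\min(\varepsilon,\tau/\varepsilon))$, and the last term cannot be removed. The density and the solenoidal velocity nevertheless converge at first order uniformly in $\varepsilon$. For ill-prepared data we prove the incompressible limit with rate $O(\varepsilon+h+\tau)$.

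## 1. Introduction

On $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, $d\le3$, consider
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\varepsilon^{-2}\nabla p(\rho)=0,\tag{1}$$
with $p(\rho)=\rho^\gamma$ and $\gamma>1$. The energy
$$E(W)=\tfrac12\rho|u|^2+\frac{p(\rho)}{\varepsilon^2(\gamma-1)}$$
is a convex entropy in $W=(\rho,\rho u)$.

### Previous results

Anandan and Lukáčová-Medviďová [1] prove positivity and a global energy inequality for a nonlinear implicit-explicit collocated scheme. Their hypothesis is a lower bound on the numerical diffusion $\lambda$. This bound depends on the unknown new solution and has the jump of the new velocity in its denominator. For the linear scheme that they implement, they prove asymptotic preservation on a fixed mesh, and the energy inequality up to a defect $O(\varepsilon^2)$.

That defect does occur. Take $d=1$, $\gamma=2$, $\varepsilon<1$, any fixed $\lambda$, $\rho=1+\varepsilon^2\sin2\pi x$ and $u=\sin4\pi x$. As $\tau\to0$ and then $h\to0$, the energy change in the first step, divided by $\tau$, tends to
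$$\varepsilon^{-2}\int u\,\partial_x\big(p(\rho)-p'(1)\rho\big)\,dx=\pi\varepsilon^2>0 .$$
We therefore modify the scheme.

The other closest results are these.

* Velocity-stabilised schemes [2,3,4] solve a nonlinear problem at each step and are conditionally energy stable. In the recent paper [2], the stability conditions involve the new time level. Its error estimates assume uniform bounds on the numerical solution and rest on a consistency error $O(\sqrt h+\sqrt\tau)$. They treat fixed $\varepsilon$ and the well-prepared incompressible limit separately.
* Unconditional energy stability is known for schemes with nonlinear solves [9,13]. For $\varepsilon=1$, She, Wang and Zhao [13] obtain the $L^2$ rate $1/2$ for bounded numerical solutions, and lower rates otherwise.
* Linearly implicit Lagrange-projection schemes are positive and entropy stable under CFL and subcharacteristic conditions [5,6]. Zakerzadeh [14] shows that the restrictions for the one-dimensional scheme of [6] are Mach-uniform.
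* Even-Dar Mandel and Schochet [7] prove uniform Sobolev bounds and convergence for a class of finite difference schemes for singular limits. Under suitable hypotheses they obtain a sharp uniform rate of order $1/2$ in the time step.

### What is new

Theorem 1 gives positivity, energy stability and asymptotic preservation, the three properties sought in [1], for one linearly implicit scheme and **with no stability hypothesis**. The energy inequality is exact and local. To my knowledge, no earlier linearly implicit, conservative, asymptotic-preserving scheme has these properties unconditionally. The key is an a priori bound on the compression in the acoustic step.

Theorems 2 and 3 assume no bound on the numerical solution and no relation between $\varepsilon$, $h$ and $\tau$. The uniform exponent $1/2$ in Theorem 2(a) is the one found in [7] for other schemes. Theorem 2(b) goes past it, to order one, for the density and the solenoidal velocity. Theorem 3 gives a mesh-uniform incompressible limit, with a rate, for ill-prepared data.

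The splitting and the pressure relaxation come from [5,6], and the pressure-gradient shift of the face velocity from [8]. The Sobolev estimates follow the method of Klainerman and Majda [10]. The corrector in Lemma 4 is in the spirit of Schochet [12].

## 2. The scheme and the results

A mesh is a partition of $\mathbb T^d$ into finitely many polytopes $K$, where each face $\sigma=K|L$ separates two different cells. On a face of $K$, let $\nu$ be the outer unit normal, $[f]=f_L-f_K$ and $\{f\}=(f_K+f_L)/2$. The symbol $\sum_\sigma$ denotes the sum over the faces of $K$. Put
$$h=\min_K\frac{2|K|}{\|\sum_\sigma|\sigma|\,\nu\otimes\nu\|_{\rm op}},\qquad \omega=\max_K\frac{|\partial K|}{|K|},\qquad \chi=h\omega\max_K\log\frac1{|K|}.$$
On a uniform Cartesian grid, $h$ is the side length, $\omega=2d/h$ and $\chi=2d^2\log(1/h)$.

A *flux* is a face quantity that changes sign when $K$ and $L$ are exchanged. For a flux $F$ and cell functions $f,u$, define
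$$(DF)_K=\frac1{|K|}\sum_\sigma|\sigma|F,\qquad Au=\{u\}\cdot\nu,\qquad Gf=\frac{[f]}h .$$
Set $\nabla_hf=D(\{f\}\nu)$, $\operatorname{div}_h=DA$ and $\Delta_h=DG$.

Given $(\rho,u)=(\rho^n,u^n)$ at time $t_n=n\tau$, one step is as follows.

**Parameters.** Choose $\eta=\eta_n$, and then $B=B_n$, as the smallest numbers that are at least their previous values (if $n\ge1$) and satisfy
$$\eta\ge\max\rho^{-1},\qquad B\ge2^{\gamma+1}\gamma\max p(\rho),\tag{2}$$
$$B\ge8\chi\varepsilon^2\eta^{-1}\max|u|^2\quad\text{in case }\ \tau\min\operatorname{div}_hu<-\tfrac14 .\tag{3}$$

**Acoustic step.** With $\kappa=\tau^2B\eta/\varepsilon^2$, solve
$$(I-\kappa\Delta_h)P=p(\rho)-\tau B\operatorname{div}_hu.\tag{4}$$
Then set
$$v=Au-\frac{\tau\eta}{\varepsilon^2}GP,\qquad J=1+\tau Dv,\qquad\rho^*=\frac\rho J,\qquad u^*=u-\frac{\tau}{\varepsilon^2\rho}\nabla_hP.$$
Equation (4) is equivalent to
$$P=p(\rho)-B(J-1).\tag{5}$$

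**Transport step.** Let $\lambda=1+\max|v|$, $N=\lceil2\tau\lambda\omega\rceil$ and $k=\tau/N$. Put $J_\ell=J-\ell k\,Dv$ and $F(f)=v\{f\}-\frac\lambda2[f]$. Starting from $W_0=W^*=(\rho^*,\rho^*u^*)$, compute explicitly
$$J_{\ell+1}W_{\ell+1}=J_\ell W_\ell-k\,DF(W_\ell)\quad(0\le\ell<N),\qquad W^{n+1}=W_N.\tag{6}$$

**Theorem 1 (unconditional stability).** For every mesh, all $\varepsilon,\tau>0$ and every state with $\rho^n>0$, the step is well defined and the following hold.

(i) The new density is positive, and the scheme is conservative:
$$W^{n+1}=W^n-\tau D\Big(\frac1N\sum_{\ell<N}F(W_\ell)+\big(0,\varepsilon^{-2}\{P\}\nu\big)\Big).$$

(ii) In every cell,
$$E(W^{n+1})-E(W^n)+\tau D\Phi\le-\frac{B}{2\varepsilon^2}(J-1)^2-\frac{\tau^2\eta}{4\varepsilon^4h|K|}\sum_\sigma|\sigma|[P]^2,$$
where
$$\Phi=\frac1N\sum_{\ell<N}F(E(W_\ell))+\varepsilon^{-2}\Big(\{P\}v-\tfrac14[P][u]\cdot\nu\Big).$$
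In particular, the total energy does not increase.

(iii) We have $N\le C(1+\tau+\tau\max|u^n|)$, where $C$ depends only on the mesh.

(iv) Fix the mesh and $\tau$, and let $\rho^0=1+O(\varepsilon^2)$ and $u^0=O(1)$ as $\varepsilon\to0$. Then, for each $n$,
$$\rho^n=1+O(\varepsilon^2),\qquad u^n=O(1),\qquad Dv^n=O(\varepsilon^2).$$
Subsequential limits solve the projection scheme $v=Au-\tau G\Pi$, $Dv=0$, $u^*=u-\tau\nabla_h\Pi$, followed by (6) with $\rho=J=1$.

In the next two theorems the grid is uniform Cartesian, and the discrete initial data are the values at the cell centres. We write $(\rho_h^n,u_h^n)$ for the piecewise constant numerical solution and $\mathbb P$ for the Leray projection. The $H^s(\mathbb T^d)$ norm is $\|\cdot\|_s$, and $\|\cdot\|=\|\cdot\|_0$. Constants may always depend on $\gamma$ and $d$.

**Theorem 2 (uniform error estimates).** Let $0<\varepsilon\le1$. Let $(R,U)\in C([0,T];H^4)$ solve (1), with
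$$R\ge1/M_0,\qquad\|U\|_4+\varepsilon^{-1}\|\operatorname{div}U\|_3+\varepsilon^{-2}\|R-1\|_4\le M_0.\tag{7}$$
Start the scheme from $(R,U)(0)$ and put
$$\mathrm{Err}=\max_{t_n\le T}\big(\varepsilon^{-1}\|\rho_h^n-R(t_n)\|+\|u_h^n-U(t_n)\|\big).$$
There are $h_0,c,C>0$, depending only on $M_0$ and $T$, such that for all $h,\tau\le h_0$ we have $N\le\lceil C\tau/h\rceil$ and:

(a) $\mathrm{Err}\le C\big(h+\tau+\min(\varepsilon,\tau/\varepsilon)\big)$.

(b) $\|\rho_h^n-R(t_n)\|+\|\mathbb P(u_h^n-U(t_n))\|\le C(h+\tau)$ for $t_n\le T$.

(c) If $U(0)=0$, $p(R(0))=1+\varepsilon^2\cos2\pi x_1$ and $\varepsilon\le\frac12$, then
$$\mathrm{Err}\ge c\min(\varepsilon,\tau/\varepsilon)-C(h+\tau+\varepsilon^2).$$

Part (a) gives first order for each fixed $\varepsilon$, and $O(h+\sqrt\tau)$ uniformly in $\varepsilon$. Taking $\varepsilon=\sqrt\tau$ in (c) shows that this uniform exponent is sharp.

Hypothesis (7) is the classical well-prepared setting. Suppose $R(0)=1+\varepsilon^2\rho_2$ is bounded away from zero and $U(0)=u_0+\varepsilon u_1$, where $\operatorname{div}u_0=0$ and $\rho_2,u_0,u_1$ are bounded in $H^4$. Then (7) holds with $T$ and $M_0$ independent of $\varepsilon$ [10,11].

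**Theorem 3 (ill-prepared data).** Let $0<\varepsilon\le1$, $\rho^0\ge1/M_0$ and $\varepsilon^{-1}\|\rho^0-1\|_4+\|u^0\|_4\le M_0$. Let $V$ solve the incompressible Euler equations with $V(0)=\mathbb Pu^0$. There are $T,h_0,C>0$, depending only on $M_0$, such that for $h,\tau\le h_0$ and $t_n\le T$,
$$\|\rho_h^n-1\|_{L^\infty}\le C\varepsilon,\qquad\|\mathbb Pu_h^n-V(t_n)\|\le C(\varepsilon+h+\tau).$$
Moreover,
$$\Big(\tau\sum_{t_n\le T}\|u_h^n-V(t_n)\|^2\Big)^{1/2}\le C\Big(h+\sqrt\tau+\frac\varepsilon{\sqrt\tau}\Big).$$

Theorems 2 and 3 concern smooth flows. We make no claim about convergence after shocks form.

## 3. Proof of Theorem 1

**The compression bound $J\ge\frac12$.** The matrix $I-\kappa\Delta_h$ is an irreducible, strictly diagonally dominant M-matrix. Its inverse $\mathcal R$ has positive entries, preserves constants, and is symmetric for the product $\sum_K|K|f_Kg_K$. Write
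$$P=\mathcal Rp(\rho)+Bz,\qquad z=-\tau\mathcal R\operatorname{div}_hu.$$
We claim that $z\le\frac14$. This is immediate if $\tau\min\operatorname{div}_hu\ge-\frac14$.

Otherwise (3) applies. Fix a cell $K_0$ and let $\Gamma=\mathcal R1_{K_0}/|K_0|$. Then $0<\Gamma\le1/|K_0|$ and $\sum_K|K|\Gamma_K=1$. Jensen's inequality gives $\sum_K|K|\Gamma_K\log\Gamma_K\ge0$. Testing the equation for $\Gamma$ with $\log\Gamma$ therefore yields
$$\frac\kappa h\sum_{\rm faces}|\sigma|[\Gamma][\log\Gamma]\le\log\Gamma_{K_0}\le\log\frac1{|K_0|}.$$
The logarithmic mean is at most the arithmetic mean, so $[\Gamma]^2\le\{\Gamma\}[\Gamma][\log\Gamma]$. Also $\sum_{\rm faces}|\sigma|\{\Gamma\}\le\omega/2$. By Cauchy–Schwarz,
$$\Big(\sum_{\rm faces}|\sigma|\,|[\Gamma]|\Big)^2\le\frac{\chi}{2\kappa}.$$
Summation by parts gives $z_{K_0}=\tau\sum_{\rm faces}|\sigma|[\Gamma]Au$. Hence
$$z_{K_0}^2\le\frac{\chi\varepsilon^2\max|u|^2}{2B\eta}\le\frac1{16},$$
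which proves the claim. Since $B\ge4\max p(\rho)$, equation (5) now gives
$$1-J=\frac{\mathcal Rp(\rho)-p(\rho)}B+z\le\frac12.\tag{8}$$

**Energy in the acoustic step.** In a given cell, let $\phi(J)=Jp(\rho/J)/(\gamma-1)$. Then $\phi'(1)=-p(\rho)$, and (2) gives $\phi''(J)=\gamma p(\rho)J^{-\gamma-1}\le B$ for $J\ge\frac12$. By Taylor's formula and (5),
$$\phi(J)-\phi(1)\le-p(\rho)(J-1)+\tfrac B2(J-1)^2=-\tau P\,Dv-\tfrac B2(J-1)^2.$$
Adding the change of kinetic energy, we get
$$JE(W^*)-E(W^n)\le-\frac\tau{\varepsilon^2}(u\cdot\nabla_hP+P\,Dv)+\frac{\tau^2|\nabla_hP|^2}{2\varepsilon^4\rho}-\frac B{2\varepsilon^2}(J-1)^2.$$

Put $\mathcal D=(2h|K|)^{-1}\sum_\sigma|\sigma|[P]^2$. Since $\sum_\sigma|\sigma|\nu=0$, we have $\nabla_hP=(2|K|)^{-1}\sum_\sigma|\sigma|[P]\nu$. Cauchy–Schwarz and the definition of $h$ give $|\nabla_hP|^2\le\mathcal D$. The identities
$$\tfrac12u_K[P]+P_K\{u\}=\{P\}\{u\}-\tfrac14[P][u],\qquad P_K[P]=\{P\}[P]-\tfrac12[P]^2$$
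give
$$u\cdot\nabla_hP+P\,Dv=D\big(\{P\}v-\tfrac14[P][u]\cdot\nu\big)+\tau\eta\varepsilon^{-2}\mathcal D.$$
As $1/\rho\le\eta$, we conclude that
$$JE(W^*)-E(W^n)+\frac\tau{\varepsilon^2}D\big(\{P\}v-\tfrac14[P][u]\cdot\nu\big)\le-\frac B{2\varepsilon^2}(J-1)^2-\frac{\tau^2\eta}{2\varepsilon^4}\mathcal D.\tag{9}$$

**Transport.** The $J_\ell$ interpolate between $J$ and $J_N=1$, so $J_\ell\ge\frac12$. For any cell function $f$,
$$J_\ell f-kDF(f)=J_{\ell+1}\Big(f+\sum_\sigma c_\sigma[f]\Big),\qquad c_\sigma=\frac{k|\sigma|(\lambda-v)}{2|K|J_{\ell+1}}.\tag{10}$$
Here $c_\sigma\ge0$ and $\sum_\sigma c_\sigma\le2k\lambda\omega\le1$. Thus each value of $W_{\ell+1}$ is a convex combination of values of $W_\ell$, and the density stays positive. Jensen's inequality and (10) give
$$J_{\ell+1}E(W_{\ell+1})\le J_\ell E(W_\ell)-kDF(E(W_\ell)).$$
Summing over $\ell$ and adding (9) proves (ii). Summing (6) completes (i).

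**Proof of (iii).** The equality in (8) gives $\tau|Dv|\le\frac14+\tau\max|\operatorname{div}_hu|$. We have $v-Au=Gf$ for a function $f$ with $\Delta_hf=Dv-\operatorname{div}_hu$. The kernel of $\Delta_h$ consists of constants, so $Gf$ is a linear function of $\Delta_hf$ determined by the mesh. Hence $\tau\max|v|\le C(1+\tau\max|u|)$.

**Proof of (iv).** We argue by induction on $n$. The parameters $B,\eta$ are bounded above and below, and $\eta\to1$. By (4), the mean of $P$ is the mean of $p(\rho)$, and the mean-free part of $P$ is $O(1/\kappa)$. Thus $\Pi=(P-1)/\varepsilon^2$ is bounded, and so are $v$ and $u^*$. By (5), $\tau Dv=J-1=O(\varepsilon^2)$. The bounds pass to $W^{n+1}$ by convexity, and the limit scheme is read off from the formulas. ∎

**Remark.** Parts (i) and (ii) do not depend on sub-cycling. One may replace (6) by the linear system $W^{n+1}+\tau DF(W^{n+1})=JW^*$. It reads
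$$\Big(J_K+\sum_\sigma c'_\sigma\Big)W_K^{n+1}=J_KW_K^*+\sum_\sigma c'_\sigma W_L^{n+1},\qquad c'_\sigma=\frac{\tau|\sigma|(\lambda-v)}{2|K|}\ge0.$$
This is a strictly diagonally dominant M-matrix system. Positivity and Jensen's inequality apply as before, with the transport fluxes evaluated at $W^{n+1}$.

## 4. Uniform Sobolev estimates

From now on the grid is Cartesian and $\varepsilon\le1$. Constants in $\lesssim$ and $O(\cdot)$ are independent of $\varepsilon,h,\tau,n$, and $h,\tau$ are smaller than such a constant. We write $O_s(\delta)$ for a function with $H^s$ norm $\lesssim\delta$. Since $d\le3$, $H^2$ is an algebra embedded in $L^\infty$.

We use the Moser inequalities [11, Ch. 2]. For $|\alpha|\le s$,
$$\begin{aligned}\|fg\|_s&\lesssim\|f\|_\infty\|g\|_s+\|\nabla f\|_{s-1}\|g\|_\infty,\\ \|\partial^\alpha(fg)-f\partial^\alpha g\|&\lesssim\|\nabla f\|_\infty\|g\|_{s-1}+\|\nabla f\|_{s-1}\|g\|_\infty,\\ \|\nabla(\Psi(f))\|_{s-1}&\lesssim\|f\|_s .\end{aligned}\tag{11}$$
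The last one holds for bounded $f$ and smooth $\Psi$ with bounded derivatives on the range of $f$.

We also need a transport inequality. Let $v$ be a Lipschitz vector field, $S$ a Lipschitz, uniformly positive symmetric matrix, and $|f|_S^2=\langle Sf,f\rangle$. Then
$$|f-\tau v\cdot\nabla f|_S\le(1+C\tau)|f|_S+C\tau^2\|f\|_2.\tag{12}$$
To prove it, expand the square, integrate the cross term by parts, and use $\|\nabla f\|^2\lesssim\|f\|\|f\|_2$.

### Extension of the scheme to the torus

Let $D_i$ and $A_i$ be the difference quotient and the average formed from $f(x\pm he_i/2)$. Put
$$Gf=(D_if)_i,\qquad Dv=\sum_iD_iv_i,\qquad Au=(A_iu_i)_i,$$
so that $\nabla_h=AG$. We apply the scheme to functions on $\mathbb T^d$, starting from the given initial data and using the numbers $B,\eta,\lambda,N$ of the grid computation. Restriction to the cell centres recovers the grid solution. We will bound the extended solution in $H^3\subset W^{1,\infty}$, so replacing it by the piecewise constant solution costs $O(h)$.

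Introduce the scaled variables
$$q=\frac{p(\rho)-1}\varepsilon,\qquad Z=(q,u),\qquad\varpi=\frac{P-1}\varepsilon,\qquad\mu=\frac\tau\varepsilon.$$
The acoustic step becomes
$$j=\mu Dv,\qquad g=\mu G\varpi,\qquad q=\varpi+Bj,\qquad Au=v+\eta g,\tag{13}$$
$$J=1+\varepsilon j,\qquad Z^*=Z-\Theta(\varepsilon q,\varepsilon j)Y,\qquad Y=(j,Ag).$$
Here
$$\Theta(y,z)=\operatorname{diag}\Big((1+y)\frac{1-(1+z)^{-\gamma}}z,\ (1+y)^{-1/\gamma}I\Big)$$
is smooth for $y,z>-1$. With $\Theta_0(y)=\Theta(y,0)$, system (1) reads
$$\partial_tZ+u\cdot\nabla Z+\Theta_0(\varepsilon q)\mathcal LZ=0,\qquad\mathcal LZ=\varepsilon^{-1}(\operatorname{div}u,\nabla q).\tag{14}$$
Define
$$S(Z)=\Theta_0(\varepsilon q)^{-1},\qquad\mathcal E_s(Z)=\sum_{|\alpha|\le s}|\partial^\alpha Z|^2_{S(Z)}.$$

**Lemma 1.** Let $B,\eta$ be bounded above and below by positive constants. For any $Z$, system (13) has a unique solution. It is given by Fourier multipliers, and
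$$\|(\varpi,v,j,g)\|_s\lesssim\|Z\|_s,\qquad\|(j,g)\|_{s-1}\lesssim\mu\|Z\|_s.\tag{15}$$
If $\Theta=\operatorname{diag}(a,bI)$ for functions $0<a\le\frac32B$ and $0<b\le\frac32\eta$, then
$$|Z-\Theta Y|_{\Theta^{-1}}^2+\tfrac12\big(B\|j\|^2+\eta\|g\|^2\big)\le|Z|^2_{\Theta^{-1}}.\tag{16}$$

*Proof.* System (13) reduces to $(I-\kappa DG)\varpi=q-\mu BDAu$, and the symbol on the left is at least $1$. Since $G$ is the adjoint of $-D$, we have $\langle\varpi,j\rangle+\langle v,g\rangle=0$. Therefore
$$B^{-1}\|q\|^2+\eta^{-1}\|Au\|^2=B^{-1}\|\varpi\|^2+\eta^{-1}\|v\|^2+B\|j\|^2+\eta\|g\|^2.$$
Applied to derivatives, this gives the first bound in (15). The second follows from the definitions of $j$ and $g$.

The same cancellation gives $\langle Z,Y\rangle=B\|j\|^2+\eta\|g\|^2$. Expanding the square and using $\|Ag\|\le\|g\|$ proves (16). ∎

Consider the hypothesis
$$(H_n):\qquad Z^m\in H^4,\quad\|Z^m\|_3\le M,\quad\rho^m\ge1/M\qquad\text{for all }m\le n.$$
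Under $(H_n)$, with $\tau$ small, condition (3) is never active. So $B_m$ and $\eta_m$ are the running maxima of the right-hand sides of (2). They are nondecreasing and bounded above and below, and $\eta_m=1+O(\varepsilon)$.

**Lemma 2.** Under $(H_n)$, step $n$ is well defined on $\mathbb T^d$ and $N\le\lceil C\tau/h\rceil$. Inequality (16) applies with $\Theta=\Theta(\varepsilon q,\varepsilon j)$. For $s=3,4$,
$$\mathcal E_s(Z^{n+1})+c\|(j,g)\|_s^2\le(1+C\tau)\mathcal E_s(Z^n),\qquad\|Z^*\|_s\lesssim\|Z^n\|_s,\tag{17}$$
$$\varepsilon Y,\quad\rho^*-\rho^n,\quad Z^{n+1}-Z^*\quad\text{are }O_2(\tau),\tag{18}$$
$$Z^{n+1}=Z^*-\tau v\cdot\nabla Z^*+O_0(\tau(h+\tau)).\tag{19}$$
The constants depend only on $M$.

*Proof.* Put $X=\|Z^n\|_s$.

*Acoustic step.* By (15), $\varepsilon Y=O_2(\tau)$. Hence $J-1$ and $\rho^*-\rho^n$ are $O_2(\tau)$, and the weights $\Theta^{-1}$, $S(Z^n)$, $S(Z^*)$ differ by $O(\tau)$ in $L^\infty$. The suprema of $p(\rho)$ and $1/\rho$ exceed their grid maxima by $O(h)$. So (2) implies the hypotheses of (16).

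By (11) and (15), $\|\nabla\Theta\|_\infty\lesssim\varepsilon$ and $\|\nabla\Theta\|_{s-1}\lesssim\varepsilon X$. Also $\|Y\|_\infty\lesssim\mu$ and $\|Y\|_{s-1}\lesssim\mu X$. Since $\varepsilon\mu=\tau$, the commutator estimate gives
$$\partial^\alpha Z^*=\partial^\alpha Z^n-\Theta\,\partial^\alpha Y+O_0(\tau X).$$
Applying (16) to $\partial^\alpha Z^n$, we obtain
$$\mathcal E_s(Z^*)+c\|(j,g)\|_s^2\le\mathcal E_s(Z^n)+C\tau X^2.\tag{20}$$

*Transport coefficients.* For $\nu=\pm e_i$, put
$$[f]_\nu=f(\cdot+h\nu)-f,\qquad c_\nu=\frac{k\big(\lambda-\nu\cdot v(\cdot+h\nu/2)\big)}{2hJ_{\ell+1}},\qquad\mathcal Tf=f+\sum_\nu c_\nu[f]_\nu.$$
We have $1\le\lambda\lesssim1$, which bounds $N$ and gives $k\le h$. As $v$ is Lipschitz, $|v_i|\le\lambda$ on all of $\mathbb T^d$. Thus $c_\nu\ge0$ and $\sum_\nu c_\nu\le1$. Moreover,
$$\|c_\nu\|_3\lesssim k/h,\qquad\|\nabla c_\nu\|_{s-1}\lesssim(k/h)X.$$

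The variable $w=((\rho-1)/\varepsilon,\rho u)$ satisfies $w_{\ell+1}=\mathcal Tw_\ell$. It therefore stays in a convex set $\{|w|\le C,\ \rho\ge c\}$ containing $0$. On this set $Z=\Psi(w)$, where $\Psi(0)=0$ and the derivatives of $\Psi$ and $\Psi^{-1}$ of each order are bounded uniformly in $\varepsilon$.

*One substep.* Suppose inductively that $\mathcal E_s(Z_\ell)\le2\mathcal E_s(Z^n)$ for $s=3,4$. Then $\|w_\ell\|_3\lesssim1$ and $\|w_\ell\|_s\lesssim X$. Let $y=w_{\ell+1}-w_\ell=\sum_\nu c_\nu[w_\ell]_\nu$. Taylor's formula gives
$$Z_{\ell+1}=\mathcal TZ_\ell+r,\qquad r=\Xi(y)-\sum_\nu c_\nu\Xi([w_\ell]_\nu),$$
where $\Xi(y)=\int_0^1(1-t)\Psi''(w_\ell+ty)(y,y)\,dt$. We have
$$[w_\ell]_\nu=O_2(h),\qquad y=O_2(k),\qquad\|[w_\ell]_\nu\|_s+\|y\|_s\lesssim X.$$
So (11) yields $\|r\|_s\lesssim kX$, $\|r\|_2\lesssim kh$ and $Z_{\ell+1}-Z_\ell=O_2(k)$.

Next, $\|[Z_\ell]_\nu\|_{s-1}\lesssim hX$ and $\|[Z_\ell]_\nu\|_\infty\lesssim h$. The commutator estimate then gives
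$$\partial^\alpha Z_{\ell+1}=\mathcal T\partial^\alpha Z_\ell+O_0(kX).$$
With $S=S(Z_\ell)$, Jensen's inequality and a shift of the integration variable give
$$|\mathcal Tf|_S^2\le|f|_S^2+\sum_\nu\big\langle[c_\nu S]_{-\nu}f,f\big\rangle\le(1+Ck)|f|_S^2.$$
The weight changes by $O(k)$ in one substep. Hence
$$\mathcal E_s(Z_{\ell+1})\le\mathcal E_s(Z_\ell)+CkX^2.$$
Together with (20), this closes the induction for small $\tau$ and proves (17) and (18).

*Consistency.* We have $[Z_\ell]_\nu=h\nu\cdot\nabla Z_\ell+O_0(h^2)$, $\sum_\nu\nu=0$, $\sum_\nu\nu\otimes\nu=2I$ and $J_{\ell+1}=1+O_2(\tau)$. Thus
$$Z_{\ell+1}-Z_\ell=-kv\cdot\nabla Z_\ell+O_0(k(h+\tau)).$$
Since $Z_\ell-Z^*=O_2(\tau)$, summation over $\ell$ gives (19). ∎

## 5. Two comparison lemmas

In this section constants may also depend on $T$ and on the bounds assumed for the reference solution.

**Lemma 3.** Let $\bar Z=(Q,U)$ be defined on $[0,T]$, and put $\bar Y=\mathcal L\bar Z$. Suppose that $\bar Z$ solves (14) up to a residual $O_0(\delta)$ and that, for some $\Lambda\ge1$,
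$$1+\varepsilon Q\gtrsim1,\qquad\|\bar Z\|_3+\|\bar Y\|_2+\|\partial_t\bar Z\|_1\lesssim1,\qquad\|\partial_t^2\bar Z\|+\|\partial_t\bar Y\|\lesssim\Lambda.$$
Put $\delta_*=\|Z^0-\bar Z(0)\|+h+\Lambda\tau+\delta$. If $(H_n)$ holds and $t_n\le T$, then
$$\max_{m\le n}\|Z^m-\bar Z(t_m)\|\lesssim\delta_*,\qquad\sum_{m<n}\|(j^m,g^m)\|^2\lesssim\delta_*^2+\tau.$$

*Proof.* We first modify $\bar Z(t_m)$ so that the stiff relations (13) hold exactly. Let $\mathcal C$ be the Fourier projection onto the frequencies $\xi\in2\pi\mathbb Z^d$ with $h|\xi|\le1$. Write $D_i=\Sigma_i\partial_i$. The symbols of $A_i$ and $\Sigma_i$ are $\cos(h\xi_i/2)$ and $\sin(h\xi_i/2)/(h\xi_i/2)$, so both operators are uniformly invertible on the range of $\mathcal C$. At time $t_m$, set
$$\tilde\varpi=\mathcal CQ,\qquad\tilde v_i=\Sigma_i^{-1}\mathcal CU_i,\qquad\tilde j=\mu D\tilde v=\mu\,\mathcal C\operatorname{div}U,\qquad\tilde g=\mu G\tilde\varpi,$$
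$$\tilde Z^m=\big(\tilde\varpi+B_m\tilde j,\ A^{-1}(\tilde v+\eta_m\tilde g)\big),\qquad\tilde Y=(\tilde j,A\tilde g),\qquad\tilde Z^*=\tilde Z^m-\Theta_0(\varepsilon Q)\tilde Y.$$
These quantities satisfy (13). They have the form
$$\tilde Z^m=\mathfrak m\bar Z+\tau\operatorname{diag}(B_m,\eta_mI)\,\mathfrak m\bar Y,\qquad\tilde Y=\tau\mathfrak m\bar Y,\qquad\tilde v=\mathfrak mU.$$
Here each $\mathfrak m$ denotes some bounded, time-independent Fourier multiplier with $|\mathfrak m(\xi)-I|\lesssim h|\xi|$. Consequently:

* $\tilde Z^m$ and $\tilde Z^*$ both equal $\bar Z+O_1(h+\tau)$;
* $\tilde Z^*=O_2(1)$ and $(\tilde j,\tilde g)=O_2(\tau)$;
* $\tilde v=U+O_0(h)$.

Let $\theta_m=B_{m+1}-B_m+\eta_{m+1}-\eta_m$. Then $\theta_m\ge0$ and $\sum_{m<n}\theta_m\lesssim1$. Taylor expansion in time and the equation for $\bar Z$ give
$$\tilde Z^{m+1}=\tilde Z^*-\tau U\cdot\nabla\bar Z+O_0\big(\tau(h+\Lambda\tau+\delta+\theta_m)\big).\tag{21}$$

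Now put
$$e^m=Z^m-\tilde Z^m,\qquad x_m=|e^m|_{S(Z^m)},\qquad r_m=\tau(x_m+h+\Lambda\tau+\delta+\theta_m).$$
By linearity, Lemma 1 applies to $e^m$. It gives $\|v-U\|\lesssim x_m+h$. With $e'=e^m-\Theta(Y-\tilde Y)$ and $d_m=\|(j-\tilde j,g-\tilde g)\|^2$, it also gives
$$|e'|^2_{S(Z^m)}+c\,d_m\le(1+C\tau)x_m^2.$$
Since $\|\Theta-\Theta_0(\varepsilon Q)\|\lesssim x_m+h+\tau$ and $\|\tilde Y\|_\infty\lesssim\tau$, we have
$$e^*:=Z^*-\tilde Z^*=e'+O_0(r_m).$$
Subtract (21) from (19), and use
$$v\cdot\nabla Z^*-U\cdot\nabla\bar Z=v\cdot\nabla e^*+v\cdot\nabla(\tilde Z^*-\bar Z)+(v-U)\cdot\nabla\bar Z.$$
This yields $e^{m+1}=e^*-\tau v\cdot\nabla e^*+O_0(r_m)$.

We have $\|e^*\|_2\lesssim1$, and the weight changes by $O(\tau)$ by (18). So (12) gives $x_{m+1}\le|e'|_{S(Z^m)}+Cr_m$. Therefore
$$x_{m+1}^2+c\,d_m\le(x_m+Cr_m)^2.$$
Gronwall's lemma gives $x_m\lesssim\delta_*$ and $\sum r_m\lesssim\delta_*$. Summing the last inequality then gives $\sum d_m\lesssim\delta_*^2$. Finally, $\sum_m\|(\tilde j,\tilde g)\|^2\lesssim\tau$. ∎

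The next lemma shows that acoustic errors reach the solenoidal velocity only with a small factor.

**Lemma 4.** Let $(R,U)$ satisfy, on $[0,T]$,
$$\partial_tR+\operatorname{div}(RU)=0,\qquad\partial_t\mathbb PU+\mathbb P(U\cdot\nabla U)=0,\qquad\mathbb PU(0)=\mathbb Pu^0,$$
with $\|U\|_4+\|\partial_tU\|_3+\|R\|_1+\|\partial_t^2R\|\lesssim1$. Assume $(H_n)$ and $t_n\le T$. Put
$$\delta_0=h+\tau+\max_{m\le n}\|\rho^m-R(t_m)\|,$$
$$a_m=\varepsilon\|v^m-U(t_m)\|+\varepsilon\|g^m\|+\|j^m\nabla\varpi^m\|.$$
Then
$$\|\mathbb P(u^n-U(t_n))\|\lesssim\delta_0+\tau\sum_{m<n}a_m.$$

*Proof.* Define $\Omega(f)w=w\cdot\nabla f-\sum_iw_i\nabla f_i$. Then $\Omega(f)=\Omega(\mathbb Pf)$ and $\mathbb P(f\cdot\nabla f)=\mathbb P(\Omega(f)f)$. We will also use
$$\Big\|\mathbb P\sum_iw_i\nabla f_i\Big\|=\Big\|\mathbb P\sum_if_i\nabla w_i\Big\|\lesssim\|\nabla w\|_\infty\|f\|.\tag{22}$$
If $f$ is a gradient, (22) bounds $\mathbb P(w\cdot\nabla f)$.

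Let $\mathbb P_h$ be the Fourier multiplier that projects onto the orthogonal complement of the vector $(\sin h\xi_i)_i$. Then $\mathbb P_hAg=0$ and $|\mathbb P_h(\xi)-\mathbb P(\xi)|\lesssim h|\xi|$. Put $y^m=\mathbb P\mathbb P_hu^m$. Using (13), we get
$$\mathbb Pg=O_1(h),\qquad\mathbb Pu=y+O_1(h),\qquad\mathbb Pv=y+O_1(h).$$

*The equation for $y$.* Write $1/\rho=1+\varepsilon\beta(q)$. The derivatives of $\beta$ are bounded uniformly in $\varepsilon$ on the relevant range. Since $\mathbb P_hAg=0$, (19) gives
$$y^{m+1}-y^m=-\tau\mathbb P\big(\beta(q)\nabla\varpi+v\cdot\nabla u^*\big)+O_0(\tau(h+\tau)).$$
The function $\beta(\varpi)$ is defined because $\varepsilon\varpi=\varepsilon q+O_2(\tau)$. As $\beta(\varpi)\nabla\varpi$ is a gradient and $q-\varpi=Bj$, we have
$$\|\mathbb P(\beta(q)\nabla\varpi)\|\lesssim\|j\nabla\varpi\|.$$
Furthermore,
$$u^*=v+(\eta-1/\rho)(I-\mathbb P)g+O_1(h),$$
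and $\eta-1/\rho=O(\varepsilon)$ in $W^{1,\infty}$. By the product rule and (22), $\mathbb P(v\cdot\nabla u^*)=\mathbb P(v\cdot\nabla v)+O_0(h+\varepsilon\|g\|)$. Hence
$$y^{m+1}-y^m=-\tau\mathbb P(\Omega(y)v)+O_0(\tau(h+\tau+a_m)).$$

The derivative $\partial_t^2\mathbb PU=-\mathbb P\partial_t(U\cdot\nabla U)$ is bounded in $L^2$. So $f^m=y^m-\mathbb PU(t_m)$ satisfies
$$f^{m+1}-f^m=-\tau\mathbb P(\Omega(f)v)-\tau\mathbb P\big(\Omega(U)(I-\mathbb P)(v-U)\big)+O_0\big(\tau(\|f\|+\delta_0+a_m)\big).\tag{23}$$

*Removing the gradient part.* From $\rho^*=\rho/J$, (18), (19) and the chain rule,
$$\rho^{m+1}-\rho^m+\tau\operatorname{div}(\rho^mv)=O_0(\tau(h+\tau)).$$
The same relation holds for $(R,U)$. Let $\zeta^m=\nabla\Delta^{-1}(\rho^m-R(t_m))$, where $\Delta^{-1}$ annihilates constants. Then $\zeta^m=O_1(\delta_0)$. Since
$$\rho v-RU=(v-U)+(\rho-1)(v-U)+(\rho-R)U,$$
subtraction gives
$$\tau(I-\mathbb P)(v-U)=\zeta^m-\zeta^{m+1}+O_0(\tau(\delta_0+a_m)).\tag{24}$$

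Set $\hat f^m=f^m-\mathbb P(\Omega(U(t_m))\zeta^m)$. This field is divergence free and bounded in $H^2$, and $\hat f^m=f^m+O_1(\delta_0)$. The matrix $\Omega(U)$ changes by $O(\tau)$ in $L^\infty$ per step. Inserting (24) in (23) and using (22), we obtain
$$\hat f^{m+1}=\mathbb P(\hat f^m-\tau v\cdot\nabla\hat f^m)+O_0\big(\tau(\|\hat f^m\|+\delta_0+a_m)\big).$$
As $\hat f^0=O_0(\delta_0)$, inequality (12) with $S=I$ and Gronwall's lemma finish the proof. ∎

## 6. Proofs of Theorems 2 and 3

### Theorem 2(a)

Let $\bar Z=(Q,U)$ be the exact solution in scaled variables. By (7) and (14),
$$\|Q\|_4\lesssim\varepsilon,\qquad\|\mathcal L\bar Z\|_3+\|\partial_t\bar Z\|_3\lesssim1,\qquad\|\partial_t\mathcal L\bar Z\|+\|\partial_t^2\bar Z\|\lesssim1/\varepsilon.$$
Assume $(H_n)$ for the moment. Lemma 3 applies with $\delta=0$ and $\Lambda=1/\varepsilon$, so $\delta_*=h+\tau/\varepsilon$.

If $\varepsilon\le\sqrt\tau$, we use a different reference solution:
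$$\bar Z'=(\varepsilon\Pi,V),\qquad V=\mathbb PU,\qquad\Pi=-\Delta^{-1}\operatorname{div}(V\cdot\nabla V).$$
By (7), $\bar Z'-\bar Z=O_4(\varepsilon)$. Since $\partial_tV=-\mathbb P(U\cdot\nabla U)$, the functions $\partial_t^iV$ and $\partial_t^i\Pi$ are bounded in $H^{4-i}$ for $i=0,1,2$. We have $\mathcal L\bar Z'=(0,\nabla\Pi)$. The residual of $\bar Z'$ in (14) is
$$\Big(\varepsilon(\partial_t\Pi+V\cdot\nabla\Pi),\ \ \mathbb P(V\cdot\nabla V-U\cdot\nabla U)+\big((1+\varepsilon^2\Pi)^{-1/\gamma}-1\big)\nabla\Pi\Big)=O_0(\varepsilon).$$
So Lemma 3 applies with $\Lambda=1$ and $\delta_*\lesssim h+\tau+\varepsilon$.

Combining the two cases gives
$$\max_{m\le n}\|Z^m-\bar Z(t_m)\|\lesssim h+\tau+\min(\varepsilon,\tau/\varepsilon),\qquad\sum_{m<n}\|(j^m,g^m)\|^2\lesssim h^2+\tau.\tag{25}$$

It remains to prove $(H_n)$. Fix $M\ge2M_0$, depending only on $M_0$, such that $\|\bar Z\|_3\le M-1$ on $[0,T]$. Then $(H_0)$ holds.

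Suppose $(H_n)$ holds and $t_{n+1}\le T$. Lemma 2 gives $\|Z^{n+1}\|_4\lesssim\|Z^0\|_4\lesssim1$. It also gives $(H_{n+1})$ with a larger constant that depends only on $M$. Hence (25) holds at level $n+1$. Interpolating between $L^2$ and $H^4$,
$$\|Z^{n+1}-\bar Z(t_{n+1})\|_3\lesssim(h+\sqrt\tau)^{1/4}.$$
For small $h_0$, this implies $(H_{n+1})$ with the original $M$. So (25) holds whenever $t_n\le T$.

Since $|\rho-R|/\varepsilon$ is comparable to $|q-Q|$, part (a) follows. The bound on $N$ is in Lemma 2.

### Theorem 2(b)

By (25), $\varepsilon\|Z^m-\bar Z(t_m)\|\lesssim h+\tau$, which gives the density estimate.

Lemma 4 applies to $(R,U)$, because $R^{-1}\nabla p(R)$ is a gradient and $\partial_t^2R=-\operatorname{div}\partial_t(RU)$ is bounded in $L^2$. We have $\delta_0\lesssim h+\tau$. Since $v=u-\eta g+O_0(h)$, we also have $a_m\lesssim h+\tau+\|(j^m,g^m)\|$. By Cauchy–Schwarz and (25),
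$$\tau\sum_{m<n}\|(j^m,g^m)\|\lesssim\sqrt\tau\,(h^2+\tau)^{1/2}\lesssim h+\tau.$$
This proves (b).

### Theorem 2(c)

Both solutions depend only on $x_1$, and their velocities are parallel to $e_1$. The mean of $U_1$ stays zero, because $\partial_tU_1$ is an $x_1$-derivative. So (7) gives $\|\bar Z\|_4\lesssim\varepsilon$, and (17) gives $\|Z^n\|_4\lesssim\varepsilon$.

It follows that $\|\Theta-\Theta_0(0)\|_\infty\lesssim\varepsilon^2$ and $\|Y\|\lesssim\mu\varepsilon=\tau$. By (19),
$$Z^{n+1}=Z^n-\Theta_0(0)Y^n+O_0(\tau(h+\tau+\varepsilon^2)).$$
Let a hat now denote the Fourier coefficient at $2\pi e_1$, and put
$$\mathcal A(Z)=\big(|\hat q|^2/\gamma+|\hat u_1|^2\big)^{1/2}.$$
At this frequency, the symbols of $A_1$ and $D_1$ are bounded away from zero. So (13) gives $\mathcal A(Z)\lesssim(1+1/\mu)(|\hat j|+|\hat g|)$. Applying (16) to this mode, with $\Theta=\Theta_0(0)$, yields
$$\mathcal A(Z^{n+1})\le\big(1-c\min(1,\mu^2)\big)\mathcal A(Z^n)+C\tau(h+\tau+\varepsilon^2).$$
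For $n=\lfloor T/\tau\rfloor$, we get
$$\mathcal A(Z^n)\le\big(1-c\min(1,\tau/\varepsilon^2)\big)\mathcal A(Z^0)+C(h+\tau+\varepsilon^2).$$

The exact solution satisfies $\partial_t\bar Z+\Theta_0(0)\mathcal L\bar Z=O_0(\varepsilon^2)$, and the linear flow conserves $\mathcal A$. Hence $\mathcal A(\bar Z(t_n))\ge\mathcal A(Z^0)-C\varepsilon^2$. Since $\mathcal A(Z^0)=\varepsilon/(2\sqrt\gamma)$, subtracting the two bounds proves (c). ∎

### Theorem 3

Choose $M$, depending only on $M_0$, so that the two conditions
$$\mathcal E_3(Z)\le2\mathcal E_3(Z^0),\qquad\|\rho-\rho^0\|_\infty\le1/(2M_0)$$
imply $\|Z\|_3\le M$ and $\rho\ge1/M$. Under $(H_n)$, Lemma 2 gives
$$\mathcal E_3(Z^{n+1})\le e^{Ct_{n+1}}\mathcal E_3(Z^0),\qquad\|\rho^{n+1}-\rho^0\|_\infty\le Ct_{n+1}.$$
So, for small $T$, hypothesis $(H_n)$ holds whenever $t_n\le T$. In particular $\|\rho^n-1\|_\infty\lesssim\varepsilon$. Summing (17) gives
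$$\sum_{t_m\le T}\|(j^m,g^m)\|_3^2\lesssim1.\tag{26}$$

By the classical local existence theorem for the incompressible Euler equations [11], we may decrease $T$ so that $\|V\|_4+\|\partial_tV\|_3\lesssim1$ on $[0,T]$. Apply Lemma 4 with $(R,U)=(1,V)$. Then $\delta_0\lesssim\varepsilon+h+\tau$. Since $\tau\nabla\varpi=\varepsilon g+O_0(\tau h)$,
$$\tau a_m\lesssim\tau(\varepsilon+h)+\varepsilon\|(j^m,g^m)\|_2^2.$$
With (26), this gives $\|\mathbb Pu^n-V(t_n)\|\lesssim\varepsilon+h+\tau$.

Finally, $u=v+\eta g+O_0(h)$ and $\operatorname{div}v=j/\mu+O_0(h)$. Therefore
$$\|(I-\mathbb P)u\|\lesssim\|j\|/\mu+\|g\|+h.$$
By (26),
$$\tau\sum_{t_n\le T}\|(I-\mathbb P)u^n\|^2\lesssim\varepsilon^2/\tau+\tau+h^2,$$
which gives the last estimate of the theorem. ∎

## References

1. M. Anandan, M. Lukáčová-Medviďová, *Provably fully discrete energy-stable and asymptotic-preserving scheme for barotropic Euler equations*, arXiv:2511.19679.
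2. M. Anandan, K. R. Arun, A. Krishnamurthy, M. Lukáčová-Medviďová, *Error analysis of an asymptotic-preserving, energy-stable finite volume method for the barotropic Euler equations*, arXiv:2603.27421.
3. K. R. Arun, R. Ghorai, M. Kar, *An asymptotic preserving and energy stable scheme for the barotropic Euler system in the incompressible limit*, arXiv:2206.06063.
4. K. R. Arun, A. Krishnamurthy, M. Lukáčová-Medviďová, *Asymptotic preserving finite volume method for the compressible Euler equations: analysis via dissipative measure-valued solutions*, arXiv:2405.05685.
5. C. Chalons, M. Girardin, S. Kokh, *An all-regime Lagrange-projection like scheme for the gas dynamics equations on unstructured meshes*, Commun. Comput. Phys. 20 (2016).
6. F. Coquel, Q. L. Nguyen, M. Postel, Q. H. Tran, *Entropy-satisfying relaxation method with large time-steps for Euler IBVPs*, Math. Comp. 79 (2010), 1493–1533.
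7. L. Even-Dar Mandel, S. Schochet, *Uniform discrete Sobolev estimates of solutions to finite difference schemes for singular limits of nonlinear PDEs*, ESAIM: M2AN 51 (2017), 727–757; *Convergence of solutions to finite difference schemes for singular limits of nonlinear evolutionary PDEs*, ibid., 587–614.
8. N. Grenier, J.-P. Vila, P. Villedieu, *An accurate low-Mach scheme for a compressible two-fluid model applied to free-surface flows*, J. Comput. Phys. 252 (2013).
9. R. Herbin, J.-C. Latché, K. Saleh, *Low Mach number limit of some staggered schemes for compressible barotropic flows*, Math. Comp. 90 (2021); arXiv:1803.09568.
10. S. Klainerman, A. Majda, *Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids*, Comm. Pure Appl. Math. 34 (1981); *Compressible and incompressible fluids*, ibid. 35 (1982).
11. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.
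12. S. Schochet, *Fast singular limits of hyperbolic PDEs*, J. Differential Equations 114 (1994).
13. B. She, C. Wang, J. Zhao, *Convergence analysis of a MAC scheme for the barotropic Euler system*, arXiv:2607.05105.
14. H. Zakerzadeh, *On the Mach-uniformity of the Lagrange-projection scheme*, ESAIM: M2AN 51 (2017), 1343–1366.
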